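\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ell}{\mathrm L}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\ERG}{\mathcal E}
\newcommand{\PD}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\ui}{\mathrm i}
\newcommand{\w}{\omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sg}[1]{^{\langle#1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Disintegration of arbitrary positive representations]{Disintegration of arbitrary positive group representations on $\Ell^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

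\begin{document}

\begin{abstract}
Let $G$ be a locally compact group, $(X,\mu)$ a measure space, and $1\le p<\infty$. We show that every strongly continuous representation of $G$ by lattice automorphisms of $\Ell^p(X,\mu)$ is an $\Ell^p$-direct integral of strongly continuous order indecomposable representations. No countability condition is imposed on the group or the measure, and the operators need not be isometric or fix a vector. This extends a theorem of de Jeu and Rozendaal and settles the two problems at the end of their paper. For locally bounded representations, the result also holds for a larger class of groups, containing all non-archimedean groups.

We then characterize the second countable groups for which such a disintegration always exists, by a condition on positive definite functions. Nuclear Fr\'echet spaces and the unitary group of $\ell^2$ satisfy it, and the additive group of $\ell^2$ does not. For second countable groups and separable $\Ell^p$-spaces, a disintegration can be brought into a standard form, which is unique.
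\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A group that acts on a $\sigma$-finite measure space and preserves its null sets also acts on the associated $\Ell^p$-spaces by isometric lattice automorphisms. Twisting with a bounded positive cocycle gives further actions by lattice automorphisms, which are no longer isometric. As in the reduction theory of unitary representations, one would like to assemble all such actions from pieces that cannot be split any further. Following \cite[Definition~1.1]{dJR}, these pieces are the following.

\begin{definition}
A \emph{positive representation} of a group on a Banach lattice $E$ is a homomorphism into the group of lattice automorphisms of $E$. It is \emph{order indecomposable} if it has no invariant projection bands other than $\{0\}$ and $E$.
\end{definition}

De Jeu and Rozendaal \cite[Theorem~5.15]{dJR} wrote a strongly continuous positive representation of $G$ on $\Ell^p(X,\mu)$ as an $\Ell^p$-direct integral of order indecomposable ones under four hypotheses: $G$ is locally compact and Polish, $\mu$ is a separable probability measure, the operators are isometric, and they fix the constants. In \cite[Section~6]{dJR} they propose two problems. The first is to remove the countability conditions on $G$ and $\mu$. The second is to treat all isometric positive representations, also for infinite measures.

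Parts of these problems are covered by the literature. Suppose that $G$ is locally compact and second countable, that the space is separable, and that the representation is isometric. Then a disintegration can be put together from Lamperti's theorem \cite{La}, Mackey's point realization theorem \cite{Ma}, and the ergodic decomposition of quasi-invariant measures \cite{GS}, and we claim no novelty for this case. For Borel actions of inductively compact groups there is an ergodic decomposition due to Bufetov \cite{Bu}. Without separability, the closest result that we know is that of Ben Yaacov, Ibarluc\'ia and Tsankov \cite[Corollary~28.4]{BIT}: a measure preserving action of a countable group on an arbitrary probability algebra is a direct integral of ergodic ones.

There are also known obstacles to going further. For uncountable groups, the fibers of the canonical disintegration over the invariant factor need not be ergodic, by an example of Jamneshan and Tao \cite{JT}. Beyond locally compact groups, point realizations can fail completely. For instance, Avraham-Re'em and Peterzil \cite{AP} have shown that the unitary group of $\ell^2$ has no non-trivial nonsingular Borel actions. We therefore work without point realizations, and proceed in three steps.

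The first step concerns groups without a topology. Theorem~\ref{thm:abstract} disintegrates every positive representation of every group on every $\Ell^p$-space. The base consists of extreme invariant positive functionals on the ideal that is generated by one orbit. All fibers, and not only almost all, are order indecomposable.

The second step makes the fibers continuous. Order indecomposability passes to invariant closed sublattices, so we are free to shrink the fibers, as long as their direct integral remains the same. This leads to our main result, Theorem~\ref{thm:main}: \emph{every strongly continuous positive representation of a locally compact group on an $\Ell^p$-space disintegrates into strongly continuous order indecomposable representations.} It solves both problems simultaneously, and it also removes the isometry hypothesis. For locally bounded representations it applies to many other groups, such as all non-archimedean groups and all products of locally compact groups.

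The third step determines how far local compactness can be relaxed for second countable groups, and in particular for Polish groups. Theorem~\ref{thm:characterization} gives a necessary and sufficient condition, which involves only positive definite functions. It also shows that, once the representations considered in \cite{dJR} can be disintegrated for such a group, all its strongly continuous positive representations on $\Ell^p$-spaces can. We complement this with a uniqueness statement, Theorem~\ref{thm:unique}, a matter that was left aside in \cite{dJR}.

Several of our tools are borrowed. Ergodic decomposition by means of Choquet theory is classical \cite{Ph}, and measures on non-metrizable sets of extreme points also underlie \cite{BIT}. Invariant functionals that are normalized on the ideal generated by an orbit are familiar from the study of amenability; see \cite{Mo} and its references. Our smoothing argument develops those in \cite[Theorem~15.27]{EFHN} and \cite[Lemma~5.11]{dJR}, and the class of groups to which it applies was identified by Kwiatkowska and Solecki \cite{KS} in their work on point realizations. The uniqueness proof follows the usual pattern of reduction theory.

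The material is arranged in the following way.

Section~\ref{sec:prelim} fixes terminology, and explains how to change the exponent $p$ and how to split off the isometric part of a representation.

Section~\ref{sec:integrals} recalls the direct integrals of \cite{dJR} and gives two ways of modifying a disintegration.

Sections~\ref{sec:abstract}, \ref{sec:lc}, and~\ref{sec:second} contain the three steps above, the last of them followed by examples.

Section~\ref{sec:unique} treats uniqueness, and Section~\ref{sec:perspective} records what remains open.

\medskip
\emph{Reading guide.} The proof of Theorem~\ref{thm:main} does not use Lemma~\ref{lem:extension}. Sections~\ref{sec:lc}, \ref{sec:second}, and~\ref{sec:unique} can be read independently of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

Throughout, $1\le p<\infty$, vector spaces are real unless stated otherwise, and topological groups are Hausdorff. The identity of a group is $e$.

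An \emph{$\Ell^p$-space} is a Banach lattice in which $\norm{x+y}^p=\norm x^p+\norm y^p$ whenever $x\wedge y=0$. Such a space is isometrically lattice isomorphic to $\Ell^p(X,\mu)$, where $(X,\mu)$ is a direct sum of finite measure spaces; see \cite[Theorem~1.b.2]{LT}. We always use a model of this kind. Then $(\Ell^1)^*=\Ell^\infty$, every closed ideal is a projection band, and the band projections are the multiplications by characteristic functions. We identify $z\in\Ell^\infty$ with multiplication by $z$. These multiplications are the operators that lie between two multiples of the identity, so conjugation by a lattice automorphism is an algebra and lattice automorphism of $\Ell^\infty$.

Closed sublattices of $\Ell^p$-spaces are $\Ell^p$-spaces. So is the completion of a vector lattice in a lattice semi-norm whose $p$-th power is additive on disjoint pairs. Indeed, if $x_j\to x$, $y_j\to y$, and $x\wedge y=0$, then the disjoint elements $(x_j-y_j)^+$ and $(x_j-y_j)^-$ also tend to $x$ and $y$.

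A representation $\rho$ of a topological group is called \emph{continuous} if it is strongly continuous and $\norm{\rho(g)}$ is bounded on a neighbourhood of $e$. By the uniform boundedness principle, the second requirement is automatic for locally compact groups and for first countable groups.

\subsection{Preliminaries on positive representations}

Let $\rho$ be a positive representation of a group $G$ on $E=\Ell^p(X,\mu)\neq\{0\}$.

\begin{lemma}\label{lem:hereditary}
The representation $\rho$ is order indecomposable if and only if, for all non-zero $x,y\in E_+$, there is $g\in G$ with $\rho(g)x\wedge y\ne0$. Hence order indecomposability passes to invariant closed sublattices.
\end{lemma}

\begin{proof}
If there is a non-trivial invariant band, take $x$ in it and $y$ in its disjoint complement. Conversely, if $y$ is disjoint from the orbit of $x$, then the closed ideal generated by this orbit is an invariant projection band that contains $x$ but not $y$.
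\end{proof}

Let $\Phi\colon\R^2\to\R$ be continuous and positively homogeneous. For every $\epsilon>0$, it differs by at most $\epsilon(|s|+|t|)$ from a lattice-linear expression in $s$ and $t$. Therefore every lattice homomorphism $R$ from an ideal of $E$ into an $\Ell^p$-space satisfies
\begin{equation}\label{eq:calculus}
R\,\Phi(f,f')=\Phi(Rf,Rf').
\end{equation}

Write $t\sg r=\operatorname{sgn}(t)|t|^r$. For $1\le q<\infty$, let $M_q\colon\Ell^p\to\Ell^q$ be the Mazur map $f\mapsto f\sg{p/q}$, and put
\[
\rho^{(q)}(g)=M_q\,\rho(g)\,M_q^{-1}.
\]
By \eqref{eq:calculus} for $\Phi(s,t)=(s\sg{p/q}+t\sg{p/q})\sg{q/p}$, these maps are linear. Thus $\rho^{(q)}$ is a positive representation on $\Ell^q$, and $\norm{\rho^{(q)}(g)}^q=\norm{\rho(g)}^p$. For every $\epsilon>0$ there is a constant $c_\epsilon$ such that
\begin{equation}\label{eq:mazur}
|s-t|^p\le\epsilon|t|^p+c_\epsilon\,\big|s\sg{p/q}-t\sg{p/q}\big|^q\qquad(s,t\in\R).
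\end{equation}
Indeed, both sides are homogeneous of degree $p$, and the part of the unit circle where $|s-t|^p\ge\epsilon|t|^p$ is compact and misses the diagonal. By \eqref{eq:mazur} and its counterpart with $p$ and $q$ interchanged, $M_q$ is a homeomorphism. Hence $\rho^{(q)}$ is continuous if and only if $\rho$ is.

The next lemma is a form of the familiar description of lattice automorphisms as weighted composition operators.

\begin{lemma}\label{lem:polar}
There are an isometric positive representation $\pi$ of $G$ on $E$ and functions $a_g\in\Ell^\infty$ such that, for all $g,h\in G$,
\[
\rho(g)=\pi(g)a_g,\qquad \norm{\rho(g^{-1})}^{-1}\le a_g\le\norm{\rho(g)},\qquad a_{gh}=\big(\pi(h)^{-1}a_g\pi(h)\big)a_h.
\]
\end{lemma}

\begin{proof}
Define $a_g\ge0$ by $a_g^p=\rho^{(1)}(g)^*\ind$. Then $\norm{a_gf}=\norm{\rho(g)f}$ for all $f\in E$. This gives the bounds, and shows that $\pi(g):=\rho(g)a_g^{-1}$ is an isometric lattice automorphism. Furthermore, $\rho(gh)=\pi(g)\pi(h)b$, where $b=(\pi(h)^{-1}a_g\pi(h))a_h\in\Ell^\infty_+$. Hence $\norm{bf}=\norm{a_{gh}f}$ for all $f$. It follows that $b=a_{gh}$ and $\pi(gh)=\pi(g)\pi(h)$.
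\end{proof}

In particular,
\begin{equation}\label{eq:sandwich}
\norm{\rho(g^{-1})}^{-1}\,\pi(g)\le\rho(g)\le\norm{\rho(g)}\,\pi(g),
\end{equation}
so that $\rho$ and $\pi$ have the same invariant ideals.

\section{$\Ell^p$-direct integrals and disintegrations}\label{sec:integrals}

We use the formalism of \cite[Section~3]{dJR}, which builds on \cite{HLR}. Let $(\Omega,\nu)$ be a measure space. Let $V$ be a vector lattice, called the \emph{core}, with lattice semi-norms $\norm{\cdot}_\w$ such that $\w\mapsto\norm v_\w$ is measurable for each $v\in V$. The completions $B_\w$ of the spaces $V/\ker\norm\cdot_\w$ form a \emph{measurable family of Banach lattices over $(\Omega,\nu,V)$}. The image of $v$ in $B_\w$ is $[v]_\w$, and $[v]$ denotes the section $\w\mapsto[v]_\w$.

A \emph{simple section} is a finite sum of sections $\ind_A[v]$ with $A$ measurable. A \emph{measurable section} is the limit, at every point, of a sequence of simple sections. The measurable sections $s$ with $\int\norm{s(\w)}^p\,\ud\nu(\w)<\infty$, modulo equality almost everywhere, form a Banach lattice
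\[
\Big(\int_\Omega^\oplus B_\w\,\ud\nu(\w)\Big)_{\Ell^p},
\]
in which the $p$-integrable simple sections are dense \cite[Lemma~3.1 and Proposition~3.2]{dJR}. A family of representations $\rho_\w$ of $G$ on the $B_\w$ is \emph{decomposable} if, for each $g$, the operators $\rho_\w(g)$ are essentially uniformly bounded and preserve measurability of sections. Its pointwise action on sections is then the \emph{$\Ell^p$-direct integral} of the $\rho_\w$. Note that measurable sections are preserved as soon as simple sections are.

\begin{definition}\label{def:disintegration}
Let $\rho$ be a continuous positive representation of $G$ on an $\Ell^p$-space $E$. A \emph{disintegration} of $\rho$ consists of a measurable family of non-zero $\Ell^p$-spaces $B_\w$, a decomposable family of continuous order indecomposable positive representations $\rho_\w$ on them, and an isometric lattice isomorphism $S$ of $E$ onto the $\Ell^p$-direct integral of the $B_\w$ that intertwines $\rho$ and the $\Ell^p$-direct integral of the $\rho_\w$. It is \emph{exact} if, in addition,
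\begin{itemize}
\item[(E1)] $\norm{\rho_\w(g)}\le\norm{\rho(g)}$ for all $\w\in\Omega$ and $g\in G$;
\item[(E2)] every band projection of $E$ with invariant range equals $S^{-1}\ind_AS$ for some measurable $A\subseteq\Omega$.
\end{itemize}
\end{definition}

By (E1), all fibers of an exact disintegration of an isometric representation are isometric.

Given a disintegration and $f\in E$, we write $s_f$ for a section that represents $Sf$. For fixed $f$ and $g$,
\begin{equation}\label{eq:ae}
\norm{\rho_\w(g)s_f(\w)}\le\norm{\rho(g)}\,\norm{s_f(\w)}\quad\text{for almost all }\w.
\end{equation}
To see this, apply $\rho(g)$ to $S^{-1}\ind_ASf$, which gives the inequality between the integrals of the $p$-th powers over every measurable set $A$.

Our first modification shrinks the fibers.

\begin{lemma}\label{lem:shrink}
Let an exact disintegration of a representation of a discrete group be given. Let $W$ be an invariant vector lattice of $p$-integrable simple sections that is dense in the direct integral, and let $B'_\w$ be the closure of $\{s(\w):s\in W\}$. If all $B'_\w$ are non-zero, then the restrictions of the $\rho_\w$ to the $B'_\w$ form an exact disintegration with core $W$, in which the group preserves simple sections.
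\end{lemma}

\begin{proof}
Give $W$ the semi-norms $s\mapsto\norm{s(\w)}$, for which the completions are the $B'_\w$. The new simple sections are preserved by the group, and they are simple sections of the old family. Hence the new direct integral is a closed sublattice of the old one. It contains $W$, so the two coincide. The new fibers are order indecomposable by Lemma~\ref{lem:hereditary}, and (E1) and (E2) persist.
\end{proof}

The second modification enlarges the group. Let $\rho$ be a continuous representation of a second countable group $G$. A countable subgroup $\Gamma$ is \emph{adapted} to $\rho$ if every $g\in G$ is the limit of a sequence $(\gamma_n)$ in $\Gamma$ with $\norm{\rho(\gamma_n)}\to\norm{\rho(g)}$. Such subgroups exist, because the graph of $g\mapsto\norm{\rho(g)}$ is a separable subset of $G\times\R$.

\begin{lemma}\label{lem:extension}
Let $G$ be second countable, and give the dense subgroup $\Gamma$ the relative topology.
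\begin{enumerate}
\item Every continuous positive representation of $\Gamma$ extends to one of $G$. The same holds for unitary representations.
\item Let $\Gamma$ be adapted to $\rho$. A disintegration of $\rho|_\Gamma$ that satisfies \textup{(E1)}, and in which $\Gamma$ preserves simple sections, extends to a disintegration of $\rho$ that satisfies \textup{(E1)}. If the former is exact, then so is the latter.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the representation, and let $\gamma_n\to g$. Since $\gamma_m^{-1}\gamma_n\to e$ as $m,n\to\infty$, the sequence $\sigma(\gamma_n)=\sigma(\gamma_m)\sigma(\gamma_m^{-1}\gamma_n)$ is bounded and strongly Cauchy. Its strong limit $\sigma(g)$ depends only on $g$, and this defines a representation of the same kind. If $U$ is open, then estimates $\norm{\sigma(\gamma)}\le C$ and $\norm{\sigma(\gamma)x-x}\le\epsilon$ on $U\cap\Gamma$ extend to $U$. Thus the extension is continuous.

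(2) Extend each $\rho_\w$ by part~(1). It remains order indecomposable. Let $\gamma_n\to g$ with $\norm{\rho(\gamma_n)}\to\norm{\rho(g)}$. Taking strong limits gives (E1). If simple sections $s_n$ converge pointwise to $s$, then the simple sections $\w\mapsto\rho_\w(\gamma_n)s_n(\w)$ converge pointwise to $\w\mapsto\rho_\w(g)s(\w)$. Hence the extended family is decomposable. The sections $\w\mapsto\rho_\w(\gamma_n)s_f(\w)$ converge in norm to $S\rho(g)f$ and pointwise to $\w\mapsto\rho_\w(g)s_f(\w)$, so $S$ intertwines the actions of $G$. Finally, (E2) for $\Gamma$ implies (E2) for $G$.
\end{proof}

\section{Disintegration: abstract groups}\label{sec:abstract}

In this section $G$ is a discrete group of any cardinality, and $\rho$ is a positive representation of $G$ on $E=\Ell^p(X,\mu)\ne\{0\}$. Let $\pi$ be as in Lemma~\ref{lem:polar}, and put $\tau=\pi^{(1)}$. The operators $\tau(g)$ are positive isometries of $\Ell^1$, so they preserve the integral, and $|\pi(g)f|^p=\tau(g)|f|^p$ for $f\in E$.

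For $u\in E_+$, let $I_u$ be the ideal generated by $\rho(G)u$. Thus $f\in I_u$ if and only if $|f|\le c\max_j\rho(g_j)u$ for some $c\geq 0$ and finitely many $g_j\in G$. Until further notice, we assume that $\norm u=1$ and that $I:=I_u$ is dense in $E$.

\subsection{Disintegrating the integral}

Put $w=u^p$ and $J=M_1(I)$. Then $J$ is dense in $\Ell^1$, and by \eqref{eq:sandwich} it is the ideal generated by $\tau(G)w$. Let $K$ be the set of all $\tau$-invariant positive linear functionals $\lambda$ on $J$ with $\lambda(w)=1$. No continuity is required of them. If $|F|\le\sum_jc_j\tau(g_j)w$ with $c_j\geq0$, then $|\lambda(F)|\le\sum_jc_j$ for all $\lambda\in K$. Hence $K$ is a compact convex subset of $\R^J$. It contains the functional $F\mapsto\int F\,\ud\mu$.

Let $\ERG$ be the set of extreme points of $K$, with the $\sigma$-algebra generated by the functions $\widehat F(\lambda)=\lambda(F)$, $F\in J$. The Choquet--Bishop--de Leeuw theorem \cite[Section~4]{Ph} states that each point of a compact convex subset of a Hausdorff locally convex space is the barycenter of a probability measure that vanishes on all Baire sets containing no extreme point. Such a measure induces a measure on the traces of the Baire sets on the set of extreme points. We thus obtain a probability measure $\nu$ on $\ERG$ with
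\begin{equation}\label{eq:barycenter}
\int_XF\,\ud\mu=\int_\ERG\lambda(F)\,\ud\nu(\lambda)\qquad(F\in J).
\end{equation}

\begin{lemma}\label{lem:extreme}
If $\lambda\in\ERG$, and $\lambda'$ is a $\tau$-invariant linear functional on $J$ with $0\le\lambda'\le\lambda$, then $\lambda'$ is a multiple of $\lambda$.
\end{lemma}

\begin{proof}
Put $c=\lambda'(w)$. An invariant positive functional that vanishes at $w$ is zero, which settles the cases $c=0$ and $c=1$. Otherwise, $\lambda$ is a proper convex combination of the elements $\lambda'/c$ and $(\lambda-\lambda')/(1-c)$ of $K$.
\end{proof}

Let $\Sigma$ be the $\sigma$-algebra of measurable sets $Y\subseteq X$ for which $\ind_Y$ commutes with $\rho(G)$, that is, for which the band $\ind_YE$ is invariant. By \eqref{eq:sandwich}, it is equivalent to require that $\ind_Y$ commute with $\tau(G)$. The next result identifies the measure algebra of $(\ERG,\nu)$.

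\begin{proposition}\label{prop:diagonal}
For each $Y\in\Sigma$ there is a measurable set $\widehat Y\subseteq\ERG$ with
\begin{equation}\label{eq:hat}
\lambda(\ind_YF)=\ind_{\widehat Y}(\lambda)\,\lambda(F)\qquad(F\in J,\ \lambda\in\ERG).
\end{equation}
Every measurable subset of $\ERG$ differs from some $\widehat Y$ by a null set.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extreme}, $\lambda(\ind_YF)=c\lambda(F)$ for all $F\in J$, where $c=\lambda(\ind_Yw)$. Taking $F=\ind_Yw$ gives $c=c^2$. So \eqref{eq:hat} holds with $\widehat Y=\{\lambda:\lambda(\ind_Yw)=1\}$.

The map $Y\mapsto\widehat Y$ is a Boolean homomorphism, and $\nu(\widehat Y)=\int_Yw\,\ud\mu$ by \eqref{eq:barycenter}. It therefore preserves countable unions up to null sets. Hence the measurable sets that differ from some $\widehat Y$ by a null set form a $\sigma$-algebra $\Sigma'$. We have to show that every $\widehat F$ is $\Sigma'$-measurable.

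Let $J_0$ be the span of the functions $\ind_Yw$ with $Y\in\Sigma$ and the functions $\tau(g)F-F$ with $g\in G$ and $F\in J$. We claim that $J_0$ is dense in $\Ell^1$. Suppose that $z\in\Ell^\infty$ annihilates $J_0$. Then
\[
\int zF\,\ud\mu=\int z\,\tau(g)F\,\ud\mu=\int\big(\tau(g)^{-1}z\tau(g)\big)F\,\ud\mu\qquad(F\in J).
\]
Thus $z$ commutes with $\tau(G)$, and so does $z^+$. The closure of the range of $z^+$ is then invariant, so $Y=\{z>0\}$ belongs to $\Sigma$. Now $\int_Yzw\,\ud\mu=0$ gives $\ind_Yw=0$. By invariance $\ind_YJ=\{0\}$, so $Y$ is null. The same applies to $-z$. Hence $z=0$, which proves the claim.

For $F\in J_0$, the function $\widehat F$ is a linear combination of functions $\ind_{\widehat Y}$. Moreover, $\int|\widehat F|\,\ud\nu\le\int\lambda(|F|)\,\ud\nu(\lambda)=\norm F_1$ for all $F\in J$. Every $\widehat F$ is therefore the almost everywhere limit of a sequence of $\Sigma'$-measurable functions. Since $\widehat F$ is measurable and $\Sigma'$ contains all measurable null sets, $\widehat F$ is $\Sigma'$-measurable.
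\end{proof}

\subsection{Disintegrating the representation}

For $\lambda\in\ERG$ and $f\in I$, put
\[
\norm f_\lambda=\lambda(|f|^p)^{1/p}.
\]
This is a lattice semi-norm. For the triangle inequality, apply $\lambda$ to
\[
|f+f'|^p\le\theta^{1-p}|f|^p+(1-\theta)^{1-p}|f'|^p
\]
and take the infimum over $0<\theta<1$. The completions $B_\lambda$ form a measurable family of $\Ell^p$-spaces over $(\ERG,\nu,I)$, and they are non-zero because $\norm u_\lambda=1$.

We have $\norm{\pi(g)f}_\lambda=\norm f_\lambda$, and hence $\norm{\rho(g)f}_\lambda=\norm{a_gf}_\lambda\le\norm{\rho(g)}\norm f_\lambda$. So $\pi$ and $\rho$ induce positive representations $\pi_\lambda$ and $\rho_\lambda$ on $B_\lambda$, which again satisfy \eqref{eq:sandwich} with the same constants. The $\pi_\lambda$ are isometric. The $\rho_\lambda$ satisfy (E1) and preserve simple sections, so they form a decomposable family.

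\begin{lemma}\label{lem:fibers}
For every $\lambda\in\ERG$, the representation $\rho_\lambda$ is order indecomposable.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto a $\rho_\lambda$-invariant band. By \eqref{eq:sandwich}, this band is $\pi_\lambda$-invariant, so $P$ commutes with $\pi_\lambda(G)$. For $F\in J_+$, put
\[
\lambda'(F)=\norm{P[F^{1/p}]_\lambda}^p.
\]
Apply \eqref{eq:calculus} to the lattice homomorphism $f\mapsto P[f]_\lambda$ and to $\Phi(s,t)=(|s|^p+|t|^p)^{1/p}$. Since $B_\lambda$ is an $\Ell^p$-space, this shows that $\lambda'$ is additive. It therefore extends to a linear functional on $J$ with $0\le\lambda'\le\lambda$. This functional is $\tau$-invariant, because $(\tau(g)F)^{1/p}=\pi(g)F^{1/p}$ and $\pi_\lambda(g)$ is an isometry commuting with $P$. By Lemma~\ref{lem:extreme}, there is a constant $c$ with $\norm{Px}^p=c\norm x^p$ for all $x\in B_\lambda$. So $P$ is either zero or injective, and in the latter case it is the identity.
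\end{proof}

By \eqref{eq:barycenter}, the map $f\mapsto[f]$ from $I$ into the $\Ell^p$-direct integral of the $B_\lambda$ is isometric. It extends to an isometric lattice homomorphism $S$ on $E$ that intertwines the representations. Applying \eqref{eq:hat} to $Y\in\Sigma$ and to its complement, we find
\[
[\ind_Yf]=\ind_{\widehat Y}[f]\qquad(f\in I).
\]
By the second statement of Proposition~\ref{prop:diagonal}, the range of $S$ thus contains the classes of all simple sections, so $S$ is onto. The same formula gives (E2). We have obtained an exact disintegration.

We now drop the assumption that one ideal $I_u$ is dense. A \emph{generating family} is a family $(u_i)$ of positive unit vectors for which the ideals $I_{u_i}$ are pairwise disjoint and their algebraic sum $I$ is dense in $E$. Every maximal family with pairwise disjoint ideals is generating, since the disjoint complement of $I$ is an invariant band. So generating families exist, by Zorn's lemma.

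Carry out the above construction in each band $\overline{I_{u_i}}$, obtaining $J_i$ and $(\ERG_i,\nu_i)$. Let $(\ERG,\nu)$ be the direct sum of these probability spaces, so that $A$ is measurable when each $A\cap\ERG_i$ is, and $\nu(A)=\sum_i\nu_i(A\cap\ERG_i)$. Extend $\lambda\in\ERG_i$ to $J=\sum_jJ_j$ by letting it vanish on $J_j$ for $j\ne i$. Then \eqref{eq:barycenter} still holds, and $f\mapsto[f]$ again extends to an isometric intertwining lattice homomorphism $S$. It is onto, since a simple section is a finite sum of simple sections over the individual $\ERG_i$. If the projection onto an invariant band acts as $\ind_{Y_i}$ on $\overline{I_{u_i}}$, then it corresponds to the measurable set $\bigcup_i\widehat{Y_i}$. This proves the following.

\begin{theorem}\label{thm:abstract}
Every positive representation $\rho$ of a discrete group on an $\Ell^p$-space has an exact disintegration. More precisely, each generating family $(u_i)$ yields one over $(\ERG,\nu,I)$, where $I=\sum_iI_{u_i}$, such that, for all $f\in I$,
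\[
\norm f_\lambda=\lambda(|f|^p)^{1/p},\qquad Sf=[f],\qquad\rho_\lambda(g)[f]_\lambda=[\rho(g)f]_\lambda.
\]
\end{theorem}

\begin{remark}\label{rem:exponent}
If $\rho$ and $(u_i)$ are replaced with $\rho^{(q)}$ and $(M_qu_i)$, then $\tau$, the ideals $J_i$, and the normalizations do not change. The same space $(\ERG,\nu)$ therefore serves for all exponents.
\end{remark}

\begin{remark}
There is no conflict with the example in \cite{JT}. That example concerns one particular model of the invariant measure algebra, and $(\ERG,\nu)$ is in general a different model.
\end{remark}

\section{Disintegration: locally compact groups and their relatives}\label{sec:lc}

For a topological group, the fibers in Theorem~\ref{thm:abstract} need not be continuous. We will cut them down with Lemma~\ref{lem:shrink}. The argument works for the following groups.

\begin{definition}
A topological group is \emph{of class $\mathcal K$} if every neighbourhood of $e$ contains a closed subgroup $H$ whose normalizer $N$ is open and for which $N/H$ is locally compact.
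\end{definition}

Locally compact groups are of class $\mathcal K$, with $H=\{e\}$. So are arbitrary products of locally compact groups, and the non-archimedean groups, that is, those with a neighbourhood base at $e$ of open subgroups. The condition is taken from \cite{KS}, where it is shown to characterize the Polish groups of isometries of locally compact separable metric spaces.

Let $G$ be of class $\mathcal K$, and let $\rho$ be a continuous positive representation of $G$ on $E=\Ell^p(X,\mu)$. We say that $b\in E_+$ \emph{regulates} $v\in E$ if, for every $\delta>0$,
\[
|\rho(g)v-v|\le\delta b\quad\text{for all $g$ in some neighbourhood of $e$}.
\]
For an invariant ideal $I$, let $I^{\mathrm r}$ be the set of $v\in I$ that are regulated by an element of $I$.

\begin{lemma}\label{lem:regulated}
The set $I^{\mathrm r}$ is an invariant vector sublattice of $I$. For $1\le q<\infty$, we have $M_q(I^{\mathrm r})=(M_qI)^{\mathrm r}$, where the right hand side refers to $\rho^{(q)}$.
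\end{lemma}

\begin{proof}
Clearly $I^{\mathrm r}$ is a subspace. If $b$ regulates $v$, then it regulates $|v|$. Also, $\rho(h)b$ regulates $\rho(h)v$, since $|\rho(g)\rho(h)v-\rho(h)v|=\rho(h)|\rho(h^{-1}gh)v-v|$. If $|\rho(g)v-v|\le\delta b$, then \eqref{eq:mazur}, with $p$ and $q$ interchanged, gives
\[
|\rho^{(q)}(g)M_qv-M_qv|^q\le\epsilon|v|^p+c_\epsilon\delta^pb^p.
\]
For small $\delta$ this is at most $\epsilon(|v|+b)^p$. So $M_q(|v|+b)$ regulates $M_qv$. The reverse inclusion follows by symmetry.
\end{proof}

The point of the next lemma is that it locates the regulator in two ways.

\begin{lemma}\label{lem:smoothing}
Let $p=2$ and $f\in E_+$. Let $U$ be a neighbourhood of $e$ on which $\rho$ is bounded, and let $C$ be the closed convex hull of $\rho(U)f$. Then some $v\in C$ is regulated by an element $b\in I_v$ that is a multiple of an element of $C$.
\end{lemma}

\begin{proof}
Choose an open neighbourhood $U'$ of $e$ with $U'U'\subseteq U$, and choose $H\subseteq U'$ and $N$ as in the definition of class $\mathcal K$. The closed convex hull of $\rho(H)f$ is weakly compact and $H$-invariant. Since $\rho(H)$ is a bounded group, $\inf_{h\in H}\norm{\rho(h)x-\rho(h)y}>0$ for $x\ne y$. These are the hypotheses of the Ryll-Nardzewski theorem \cite{NA}, so the hull contains an $H$-fixed vector $f'$. (For $H=\{e\}$, this is just $f$.) Note that $f'\ge0$ and $\rho(U')f'\subseteq C$.

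Using a left Haar measure on $Q=N/H$, define a positive linear map $T\colon\Cc(Q)\to E$ by
\[
T\psi=\int_Q\psi(nH)\,\rho(n)f'\,\ud(nH).
\]
Then $\rho(n)T\psi=TL_n\psi$ for $n\in N$, where $L_n$ is left translation by $nH$. Choose non-negative $\psi,\chi\in\Cc(Q)$, both supported in the open image of $U'\cap N$, such that $\int\psi=1$ and $\chi=1$ on a neighbourhood of the support of $\psi$. Put $v=T\psi$ and $b=T\chi$. Then $v\in C$ and $b\in(\int\chi)C$.

Let $\delta>0$. By uniform continuity, $|L_n\psi-\psi|\le\delta\chi$ for all $n\in N$ close to $e$. Applying $T$ gives $|\rho(n)v-v|\le\delta b$. As $N$ is open, $b$ regulates $v$. Finally, the support of $\chi$ is covered by finitely many left translates of $\{\psi>0\}$. Hence $\chi\le c\sum_jL_{n_j}\psi$ for some $c>0$ and $n_j\in N$. So $b\le c\sum_j\rho(n_j)v$, and $b\in I_v$.
\end{proof}

\begin{proposition}\label{prop:dense}
There is a generating family $(u_i)$ such that, for $I=\sum_iI_{u_i}$, the lattice $I^{\mathrm r}$ contains all $u_i$ and is dense in $E$.
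\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regulated}, we may assume that $p=2$. Take a family of positive unit vectors that is maximal subject to the conditions that the $I_{u_i}$ are pairwise disjoint and that $u_i\in I_{u_i}^{\mathrm r}$. Suppose that a non-zero $f\ge0$ is disjoint from $I$. For small $U$, the set $C$ in Lemma~\ref{lem:smoothing} consists of non-zero positive vectors that are disjoint from $I$. The resulting $v$ satisfies $v\in I_v^{\mathrm r}$, so $v/\norm v$ could be added to the family. This contradiction shows that the family is generating.

Now let $0\le f\in I$ and $\epsilon>0$. Then $f\le v_0$ for a linear combination $v_0$ of translates of the $u_i$, and $v_0$ is regulated by some $b_0\in I$. Choose a neighbourhood $U$ of $e$ on which $\rho$ is bounded, and such that
\[
\norm{\rho(g)f-f}\le\epsilon\quad\text{and}\quad 0\le\rho(g)f\le\rho(g)v_0\le v_0+b_0\qquad(g\in U).
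\]
Then $C\subseteq[0,v_0+b_0]\subseteq I$. So both $v$ and $b$ in Lemma~\ref{lem:smoothing} belong to $I$. Thus $v\in I^{\mathrm r}$ and $\norm{v-f}\le\epsilon$.
\end{proof}

We arrive at the main result, which we state in full.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group, let $(X,\mu)$ be a measure space, let $1\le p<\infty$, and let $\rho$ be a strongly continuous representation of $G$ by lattice automorphisms of $\Ell^p(X,\mu)$. Then there exist
\begin{enumerate}
\item a measurable family $\{B_\w\}$ of non-zero $\Ell^p$-spaces over some $(\Omega,\nu,V)$;
\item a decomposable family $\{\rho_\w\}$ of positive representations of $G$ such that, for every $\w\in\Omega$, $\rho_\w$ is strongly continuous and order indecomposable, and $\norm{\rho_\w(g)}\le\norm{\rho(g)}$ for all $g\in G$;
\item an isometric lattice isomorphism $S\colon\Ell^p(X,\mu)\to\big(\int_\Omega^\oplus B_\w\,\ud\nu(\w)\big)_{\Ell^p}$ such that
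\[
S\rho(g)S^{-1}=\Big(\int_\Omega^\oplus\rho_\w(g)\,\ud\nu(\w)\Big)_{\Ell^p}\qquad(g\in G),
\]
and such that the projections onto the invariant bands are precisely the operators $S^{-1}\ind_AS$ with $A\subseteq\Omega$ measurable.
\end{enumerate}
The same holds for every group of class $\mathcal K$, provided that $\rho$ is bounded on a neighbourhood of $e$. In all cases, one space $(\Omega,\nu)$ can be used for all $\rho^{(q)}$, $1\le q<\infty$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:abstract} to the underlying discrete group and the family from Proposition~\ref{prop:dense}. Then apply Lemma~\ref{lem:shrink} to $W=\{[v]:v\in I^{\mathrm r}\}$. The new fibers are non-zero, because $\norm{u_i}_\lambda=1$ for $\lambda\in\ERG_i$. It remains to check their continuity. If $b\in I$ regulates $v\in I^{\mathrm r}$ and $\delta>0$, then
\[
\norm{\rho_\lambda(g)[v]_\lambda-[v]_\lambda}\le\delta\norm b_\lambda
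\]
for all $\lambda\in\ERG$ and all $g$ close to $e$. The vectors $[v]_\lambda$ are dense in the new fiber, and $\rho_\lambda$ is bounded near $e$ by (E1). So every new fiber is continuous. The last statement follows from Remark~\ref{rem:exponent} and Lemma~\ref{lem:regulated}.
\end{proof}

\section{Disintegration: second countable groups}\label{sec:second}

In this section $G$ is second countable. For a countable dense subgroup $\Gamma$, let $\PD(\Gamma)$ be the compact metrizable space of all complex positive definite functions $\varphi$ on $\Gamma$ with $\varphi(e)=1$. Such a function is continuous for the relative topology if and only if $\operatorname{Re}\varphi(\gamma)\to1$ as $\gamma\to e$. The continuous ones therefore form a Borel set. Here and below, limits as $\gamma\to e$ are taken in $\Gamma$ with the relative topology.

\begin{definition}
The group $G$ has the \emph{reduction property} if, for every countable dense subgroup $\Gamma$, every Borel probability measure $m$ on $\PD(\Gamma)$ whose barycenter $\varphi_m(\gamma)=\int\varphi(\gamma)\,\ud m(\varphi)$ is continuous is concentrated on the continuous functions.
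\end{definition}

This condition concerns only the unitary representations of $G$. We will show that it governs the positive representations on $\Ell^p$-spaces, including those that are not isometric.

\subsection{Sufficiency}

To control the functions $a_g$ of Lemma~\ref{lem:polar}, we encode them in unitary representations. The first paragraph of the next proof is a Hilbert space instance of a known argument for the continuity of dual representations; compare \cite{Me}.

\begin{lemma}\label{lem:twist}
Let $\rho$ be a continuous positive representation on $\Ell^2(X,\mu)$. For every $t\in\R$, the formula $\sigma_t(g)=\pi(g)a_g^{\ui t}$ defines a continuous unitary representation on the complexification of $\Ell^2(X,\mu)$.
\end{lemma}

\begin{proof}
Let $\norm{\rho(g)}\le C$ on a symmetric open neighbourhood $U$ of $e$. The representation $\check\rho(g)=\rho(g^{-1})^*$ is weakly continuous. Given $f$ and $\epsilon>0$, put $M=\sup_{g\in U}\norm{\check\rho(g)f}$, and choose $h\in U$ with $\norm{\check\rho(h)f}^2>M^2-\epsilon^2$. Expanding the square gives
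\[
\limsup_{g\to e}\norm{\check\rho(hg)f-\check\rho(h)f}^2\le M^2-\norm{\check\rho(h)f}^2<\epsilon^2.
\]
Hence $\limsup_{g\to e}\norm{\check\rho(g)f-f}\le C\epsilon$. So $\check\rho$ is strongly continuous.

It follows that $a_g^2=\rho(g)^*\rho(g)\to1$ strongly as $g\to e$. For $g\in U$, the values of $a_g$ lie in $[C^{-1},C]$, where $|a^{\ui t}-a|$ is at most a constant times $|a^2-1|$. Thus $\norm{\sigma_t(g)f-\rho(g)f}=\norm{(a_g^{\ui t}-a_g)f}\to0$, and $\sigma_t(g)\to1$ strongly. The last identity in Lemma~\ref{lem:polar} also holds for the powers $a_g^{\ui t}$, so $\sigma_t$ is a homomorphism.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $G$ has the reduction property, then every continuous positive representation $\rho$ of $G$ on an $\Ell^p$-space has an exact disintegration.
\end{proposition}

\begin{proof}
Choose $\Gamma$ adapted to $\rho$, and apply Theorem~\ref{thm:abstract} to $\rho|_\Gamma$. We claim that, for each $f\in I$,
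\begin{equation}\label{eq:aecontinuity}
\lim_{\gamma\to e}\norm{\rho(\gamma)f-f}_\lambda=0\quad\text{for almost all }\lambda\in\ERG.
\end{equation}
By \eqref{eq:mazur},
\[
\norm{\rho(\gamma)f-f}_\lambda^p\le\epsilon\norm f_\lambda^p+c_\epsilon\,\lambda\big(|\rho^{(2)}(\gamma)M_2f-M_2f|^2\big).
\]
In view of Remark~\ref{rem:exponent}, it is therefore enough to prove the claim for $p=2$ and $\norm f=1$.

Extend $\lambda$ complex linearly. Then $(x,y)_\lambda=\lambda(x\overline y)$ is a semi-inner product on $I+\ui I$. It is invariant under $\sigma_t(\Gamma)$, since $|\sigma_t(\gamma)x|^2=\tau(\gamma)|x|^2$. Fix $t$. The functions $\varphi_\lambda(\gamma)=(\sigma_t(\gamma)f,f)_\lambda$ are positive definite and depend measurably on $\lambda$. Let $m$ be the image of the probability measure $\varphi_\lambda(e)\,\ud\nu(\lambda)$ under $\lambda\mapsto\varphi_\lambda/\varphi_\lambda(e)$. By \eqref{eq:barycenter}, $\varphi_m(\gamma)=\langle\sigma_t(\gamma)f,f\rangle$, and this is continuous by Lemma~\ref{lem:twist}. By the reduction property, almost every $\varphi_\lambda$ is continuous; note that $\varphi_\lambda=0$ if $\varphi_\lambda(e)=0$. In other words, $\norm{\sigma_t(\gamma)f-f}_\lambda\to0$ for almost all $\lambda$.

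Choose $C>1$ with $C^{-1}\le a_g\le C$ for $g$ close to $e$. We use what we just proved for the two parameters $0$ and $t=1/\log C$. For the latter, there is a constant $L$ with $|a-1|\le L|a^{\ui t}-1|$ on $[C^{-1},C]$. For $\gamma$ close to $e$, we obtain
\[
\norm{\rho(\gamma)f-\sigma_0(\gamma)f}_\lambda=\norm{(a_\gamma-1)f}_\lambda\le L\norm{(a_\gamma^{\ui t}-1)f}_\lambda=L\norm{\sigma_t(\gamma)f-\sigma_0(\gamma)f}_\lambda.
\]
This proves \eqref{eq:aecontinuity}.

We return to general $p$. Let $C_\lambda$ be the set of $x\in B_\lambda$ with $\rho_\lambda(\gamma)x\to x$ as $\gamma\to e$. It is an invariant sublattice, and it is closed by (E1). For $f\in I$, the set $A_f=\{\lambda:[f]_\lambda\in C_\lambda\}$ is measurable, because $\Gamma$ is countable and first countable. It is conull by \eqref{eq:aecontinuity}. Remove the null set $\bigcup_i(\ERG_i\setminus A_{u_i})$ from $\ERG$, and let $W$ be the invariant lattice of all simple sections $s$ with $s(\lambda)\in C_\lambda$ for every $\lambda$. It contains $\ind_{A_f}[f]$ for each $f\in I$, so it satisfies the hypotheses of Lemma~\ref{lem:shrink}. The new fibers lie in the $C_\lambda$, and are therefore continuous for the relative topology of $\Gamma$. Lemma~\ref{lem:extension} completes the proof.
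\end{proof}

\subsection{Necessity}

For the converse we use the standard Gaussian construction. The disintegrations in the hypothesis are not assumed to be exact or to have separable fibers.

\begin{proposition}\label{prop:necessary}
Fix $p$. Suppose that, for every standard probability space $(X,\mu)$, every continuous isometric positive representation of $G$ on $\Ell^p(X,\mu)$ that fixes the constants has a disintegration. Then $G$ has the reduction property.
\end{proposition}

\begin{proof}
Let $m$ be a probability measure on $\PD(\Gamma)$ with continuous barycenter. For $\varphi\in\PD(\Gamma)$, let $\mu_\varphi$ be the centered Gaussian measure on $\R^\Gamma$ for which the coordinates $x_\gamma$ and $x_\delta$ have covariance $\operatorname{Re}\varphi(\delta^{-1}\gamma)$. It depends weakly continuously on $\varphi$. Give $X=\PD(\Gamma)\times\R^\Gamma$ the measure $\ud\mu(\varphi,x)=\ud\mu_\varphi(x)\,\ud m(\varphi)$. The shift on $\R^\Gamma$ preserves $\mu$. It defines an isometric positive representation $\rho$ of $\Gamma$ on $\Ell^p(X,\mu)$ that fixes the functions of $\varphi$ and satisfies $\rho(\gamma)x_\delta=x_{\gamma\delta}$. As $\gamma\to e$,
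\[
\norm{x_{\gamma\delta}-x_\delta}_2^2=2-2\operatorname{Re}\varphi_m(\delta^{-1}\gamma\delta)\to0.
\]
So $\rho(\gamma)f\to f$ in measure, and then in $\Ell^p$, for each bounded continuous function $f$ of $\varphi$ and finitely many coordinates. These functions are dense. Hence $\rho$ is continuous, and it extends to $G$ by Lemma~\ref{lem:extension}. Take a disintegration of the extension.

Identify a Borel set $Y\subseteq\PD(\Gamma)$ with $Y\times\R^\Gamma$, and put $\widehat Y=\{\w:s_{\ind_Y}(\w)\ne0\}$. For almost all $\w$, the positive vector $s_{\ind_Y}(\w)$ is fixed by $\Gamma$, and hence by $G$. By Lemma~\ref{lem:hereditary}, a fiber cannot contain two disjoint non-zero positive fixed vectors. So disjoint sets $Y$ give almost disjoint sets $\widehat Y$. Applying this to $Y$ and its complement, we find $S\ind_Y=\ind_{\widehat Y}S\ind_X$. The band projections $\ind_Y$ and $S^{-1}\ind_{\widehat Y}S$ thus agree at $\ind_X$, and so they are equal.

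Let $s$ represent $Sx_e$, and put
\begin{align*}
d_\gamma(\varphi)&=\int|x_\gamma-x_e|^p\,\ud\mu_\varphi=c_p\,(1-\operatorname{Re}\varphi(\gamma))^{p/2},\\
D_\gamma(\w)&=\norm{\rho_\w(\gamma)s(\w)-s(\w)}^p,
\end{align*}
where $c_p>0$ depends only on $p$. Computing the norm of $\ind_Y(x_\gamma-x_e)$ on both sides of $S$ gives $\int_Yd_\gamma\,\ud m=\int_{\widehat Y}D_\gamma\,\ud\nu$. For a finite set $\Delta\subseteq\Gamma$, partition $\PD(\Gamma)$ into Borel sets according to which $d_\gamma$, $\gamma\in\Delta$, is largest. This yields
\[
\int\sup_{\gamma\in\Delta}d_\gamma\,\ud m\le\int\sup_{\gamma\in\Delta}D_\gamma\,\ud\nu.
\]
By monotone convergence, the same holds for infinite $\Delta$. Let $\Delta$ run through a decreasing sequence that forms a neighbourhood base at $e$ in $\Gamma$. The integrand on the right tends to zero pointwise, because the fibers are continuous. By \eqref{eq:ae}, it is at most $2^p\norm{s(\w)}^p$ almost everywhere. So both integrals tend to zero. Therefore $\lim_{\gamma\to e}d_\gamma(\varphi)=0$ for $m$-almost all $\varphi$, and these $\varphi$ are continuous.
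\end{proof}

Together, the two propositions give the following characterization.

\begin{theorem}\label{thm:characterization}
For a second countable topological group $G$, the following are equivalent:
\begin{enumerate}
\item For all $1\le p<\infty$ and all measure spaces $(X,\mu)$, every strongly continuous positive representation of $G$ on $\Ell^p(X,\mu)$ has an exact disintegration;
\item For some $1\le p<\infty$ and all standard probability spaces $(X,\mu)$, every strongly continuous isometric positive representation of $G$ on $\Ell^p(X,\mu)$ that fixes the constants has a disintegration;
\item $G$ has the reduction property.
\end{enumerate}
\end{theorem}

\subsection{Worked examples}

The first example shows that local compactness cannot simply be deleted from \cite[Theorem~5.15]{dJR}. The other two provide further groups for which all statements in Theorem~\ref{thm:characterization} hold.

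\begin{example}
Let $G$ be the additive group of $\ell^2$, and let $\Gamma$ consist of the finitely supported rational sequences. For $\xi\in\R^{\mathbb N}$, put $\varphi_\xi(\gamma)=\exp(\ui\sum_k\xi_k\gamma_k)$. Let $m$ be the distribution of $\varphi_\xi$ when the $\xi_k$ are independent standard Gaussian variables. Then $\varphi_m(\gamma)=\exp(-\norm\gamma^2/2)$ is continuous. Almost surely, $\xi\notin\ell^2$. In that case there is a null sequence in $\Gamma$ along which $\sum_k\xi_k\gamma_k\to1$, so $\varphi_\xi$ is discontinuous. Thus $G$ lacks the reduction property. For every $p$, this abelian Polish group has a strongly continuous isometric positive representation on a separable $\Ell^p$-space, fixing the constants, that has no disintegration.
\end{example}

\begin{example}
Let $G$ be a nuclear Fr\'echet space, and suppose that $\varphi_m$ is continuous. It extends to a continuous positive definite function on $G$. By Minlos' theorem \cite{Mi}, this is the Fourier transform of a probability measure on the continuous dual of $G$. So the spectral measure of $\varphi_m$, on the compact dual of the discrete group $\Gamma$, is concentrated on the continuous characters. It is the $m$-average of the spectral measures of the functions $\varphi$, so almost all of these are concentrated there as well. By dominated convergence, almost every $\varphi$ is continuous. Thus $G$ has the reduction property.
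\end{example}

\begin{example}
Suppose that every continuous unitary representation of $G$ on a separable Hilbert space is a direct sum of irreducible ones. This holds for the unitary group of $\ell^2$ in the strong operator topology, by the Kirillov--Olshanski theorem \cite{Ki,Ol}. We show that $G$ has the reduction property.

Let $\varphi_m$ be continuous. Let $\sigma_\varphi$ be the GNS representation of $\varphi\in\PD(\Gamma)$, with cyclic vector $\xi_\varphi$, and put $\sigma=\int^\oplus\sigma_\varphi\,\ud m(\varphi)$ and $\xi=(\xi_\varphi)$. The orbit map of $\xi$ is continuous. Hence so are those of the vectors $\ind_A\sigma(\gamma)\xi$, which have dense span. So $\sigma$ extends continuously to $G$. Let $\eta$ be a unit vector in an irreducible subrepresentation. By Schur's lemma, the compression of $\ind_A$ to this subrepresentation is scalar. Thus $\langle\ind_A\sigma(\gamma)\eta,\eta\rangle=\norm{\ind_A\eta}^2\langle\sigma(\gamma)\eta,\eta\rangle$ for all Borel sets $A$. It follows that, for almost all $\varphi$,
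\[
\langle\sigma_\varphi(\gamma)\eta_\varphi,\eta_\varphi\rangle=\norm{\eta_\varphi}^2\langle\sigma(\gamma)\eta,\eta\rangle\qquad(\gamma\in\Gamma),
\]
so that $\eta_\varphi$ has a continuous orbit map. Some sequence of linear combinations of such vectors $\eta$ converges to $\xi$ almost everywhere. Hence almost every $\xi_\varphi$ has a continuous orbit map, as required.
\end{example}

\section{Uniqueness: separable case}\label{sec:unique}

Let $G$ be second countable, and let $\rho$ be a continuous positive representation of $G$ on a separable $\Ell^p$-space $E\ne\{0\}$. A disintegration is \emph{standard} if $(\Omega,\nu)$ is a standard Borel probability space and some countable subset of the core has dense image in every fiber.

Fix $\Gamma$ adapted to $\rho$. A \emph{skeleton} is a countable dense $\Gamma$-invariant $\Q$-linear sublattice $D$ of $E$. Every countable subset of $E$ lies in a skeleton. Given a disintegration and a skeleton, there is a null set outside of which $f\mapsto s_f(\w)$ is a $\Gamma$-equivariant $\Q$-linear lattice homomorphism on $D$, and \eqref{eq:ae} holds for all $f\in D$ and $g\in\Gamma$.

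We call $D$ \emph{full} if this homomorphism has dense range for almost all $\w$. For a standard disintegration, every sufficiently large skeleton is full. It suffices that it contain the preimages under $S$ of the sections $\ind_{\{\norm v_\w\le j\}}[v]$, for $j\in\mathbb N$ and $v$ in the given countable subset of the core.

\begin{lemma}\label{lem:standardE2}
Every standard disintegration satisfies \textup{(E2)}.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto an invariant band, and choose a full skeleton $D$ with $PD\subseteq D$. Since $|Pf|\le|f|$, for almost all $\w$ the rule $s_f(\w)\mapsto s_{Pf}(\w)$, $f\in D$, extends to an idempotent $P_\w$ on $B_\w$ with $0\le P_\w\le1$. This is a band projection that commutes with $\rho_\w(\Gamma)$, and hence with $\rho_\w(G)$. So it is $0$ or $1$. Thus $P=S^{-1}\ind_AS$, where $A$ is the measurable set on which $s_{Pf}=s_f$ for all $f\in D$.
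\end{proof}

\begin{proposition}\label{prop:standard}
If $\rho$ has a disintegration, then it has an exact standard one.
\end{proposition}

\begin{proof}
Fix a skeleton $D$. Let $\mathcal N\subseteq\R^D$ be the Borel set of non-zero lattice semi-norms $n$ on $D$ such that $n^p$ is additive on disjoint pairs and, for all $f\in D$,
\[
n(\rho(\gamma)f)\le\norm{\rho(\gamma)}\,n(f)\quad(\gamma\in\Gamma),\qquad\lim_{\gamma\to e}n(\rho(\gamma)f-f)=0.
\]
For $n\in\mathcal N$, the completion $B'_n$ of $D/\ker n$ is a real $\Ell^p$-space. It carries a continuous positive representation $\rho'_n$ of $\Gamma$ that satisfies (E1).

In the given disintegration, put $k(\w)=(\sum_{f\in D}c_f\norm{s_f(\w)}^p)^{1/p}$, where the constants $c_f>0$ are chosen such that $\int k^p\,\ud\nu=1$. After discarding a null set, we obtain a measurable map
\[
\kappa\colon\{k>0\}\to\mathcal N,\qquad\kappa(\w)(f)=\norm{s_f(\w)}/k(\w).
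\]
Let $\nu'$ be the image of $k^p\,\ud\nu$ under $\kappa$. The representation $\rho'_{\kappa(\w)}$ is isomorphic to the restriction of $\rho_\w|_\Gamma$ to a closed sublattice. As $\Gamma$ is dense, it is order indecomposable.

By Lemma~\ref{lem:hereditary}, $\rho'_n$ fails to be order indecomposable if and only if there are $n$-Cauchy sequences $(x_j)$ and $(y_j)$ in $D_+$, with non-zero limits, such that $n(\rho(\gamma)x_j\wedge y_j)\to0$ for all $\gamma\in\Gamma$. The set of these $n$ is analytic, hence universally measurable \cite[Theorem~21.10]{Ke}. It misses the range of $\kappa$, so its Borel subsets are $\nu'$-null, and therefore it is null itself. Let $\Omega'\subseteq\mathcal N$ be a conull Borel set that avoids it.

As core over $(\Omega',\nu')$, take the real vector lattice generated by the sections $t_f\colon n\mapsto[f]_n$, $f\in D$. It is $\Gamma$-invariant. Approximating real coefficients by rational ones shows that each of its elements is the limit of a sequence of sections $t_f$, both pointwise and in $p$-mean. In particular, its semi-norms are measurable. The map $f\mapsto t_f$ is isometric, so it extends to a $\Gamma$-equivariant isometric lattice homomorphism $S'$ from $E$ into the new direct integral.

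For a Borel set $A\subseteq\Omega'$, put $P_A=S^{-1}\ind_{\kappa^{-1}(A)}S$. For $f,f'\in D$,
\[
\norm{t_{f'}-\ind_At_f}^p=\int_An(f'-f)^p\,\ud\nu'(n)+\int_{\Omega'\setminus A}n(f')^p\,\ud\nu'(n)=\norm{f'-P_Af}^p.
\]
Letting $f'\to P_Af$ gives $S'P_Af=\ind_At_f$. Hence $S'$ is onto. Now apply Lemmas~\ref{lem:extension} and~\ref{lem:standardE2}.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\rho$ be a strongly continuous positive representation of a second countable group $G$ on a non-zero separable $\Ell^p$-space.
\begin{enumerate}
\item If $G$ is of class $\mathcal K$, or more generally has the reduction property, then $\rho$ has an exact standard disintegration.
\item Let $\{\rho_\w\}$ over $(\Omega,\nu)$ and $\{\rho'_{\w'}\}$ over $(\Omega',\nu')$ be standard disintegrations of $\rho$. Then there is a Borel isomorphism $\theta$ between conull Borel subsets of $\Omega$ and $\Omega'$ such that $\theta_*\nu$ is equivalent to $\nu'$, and such that, for every $\w$ in its domain, $\rho_\w$ and $\rho'_{\theta(\w)}$ are intertwined by an isometric lattice isomorphism.
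\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:main} and~\ref{thm:characterization} and Proposition~\ref{prop:standard}.

For (2), take a skeleton $D$ that is full for both disintegrations. Since the fibers are non-zero, $S^{-1}\ind_AS=0$ only if $A$ is null. By Lemma~\ref{lem:standardE2}, both measure algebras are therefore isomorphic to the Boolean algebra of invariant bands. The resulting isomorphism between them is induced by a measure class preserving Borel isomorphism $\theta$ between conull sets \cite[Section~15.C]{Ke}. Use $\theta$ to identify the two bases, so that $S^{-1}\ind_AS=S'^{-1}\ind_AS'$ for all Borel sets $A$. Then
\[
\int_A\norm{s_f(\w)}^p\,\ud\nu(\w)=\int_A\norm{s'_f(\w)}^p\,\ud\nu'(\w).
\]
Put $r=(\ud\nu'/\ud\nu)^{1/p}$. For almost all $\w$, we have $r(\w)>0$ and $\norm{s_f(\w)}=r(\w)\norm{s'_f(\w)}$ for all $f\in D$. Outside a further null set, the rule $s_f(\w)\mapsto r(\w)s'_f(\w)$ extends to an isometric lattice isomorphism between the fibers. It intertwines the actions of $\Gamma$, and by continuity those of $G$.
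\end{proof}

\section{Perspective}\label{sec:perspective}

For locally compact groups and $\Ell^p$-spaces with finite $p$, Theorem~\ref{thm:main} settles the existence of disintegrations, and Theorem~\ref{thm:characterization} identifies the second countable groups for which the same is true. We do not have such a characterization for arbitrary topological groups. Nor do we assert uniqueness of the individual fibers in the non-separable case, where we only recover the invariant bands from the base.

The wider question in \cite{dJR} concerns general Banach lattices, and it is not answered here. Our argument uses $p$-additivity to turn the norm into a linear functional, to which Choquet theory applies. For other lattices, one would first have to decide how the norm is to be recovered from the fibers.

\end{document}
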